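\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\Ex}{\mathbb E}
\title{On the distribution of $\sigma(n)/n$\\ up to Robin's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Let $N(x,t)$ count the integers $n\le x$ with $\sigma(n)/n\ge t$, and let $D(t)$ be the density of such integers. We show that $N(x,t)\sim xD(t)$ holds uniformly for
$t\le e^{\gamma}(\log\log x-\kappa/(\log\log x)^2)$ if $\kappa>\pi^2/6$, and fails if $\kappa<\pi^2/6$. The transition is Gaussian. Beyond it we prove a second asymptotic formula, valid until $t$ is within $(\log x)^{-2/5+\epsilon}$ of the largest value taken up to $x$. The same results hold for $n/\varphi(n)$. On the Riemann Hypothesis we also obtain an asymptotic formula for the number of $n\le x$ with $n/\varphi(n)\ge e^{\gamma}\log\log n$.
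\end{abstract}

\section{Introduction}
Throughout, $f(n)$ denotes either $\sigma(n)/n$ or $n/\varphi(n)$. Both functions have maximal order $e^{\gamma}\log\log n$. Robin \cite{R} proved that the Riemann Hypothesis (RH) is equivalent to
$$\sigma(n)/n<e^{\gamma}\log\log n\qquad(n\ge5041).$$
Choie, Lichiardopol, Moree and Sol\'e \cite{CLMS} established this inequality for the $5$-free integers, and Axler \cite{Ax} for the $21$-free integers. A formal proof of RH was announced by Alp\"oge in November 2026 (see \cite[\S6.2]{G}). We do not rely on it, and we assume RH only in Theorem \ref{five}.

Robin's inequality locates the top of the range of $f$. We ask how many integers come close to the top. Put
$$N(x,t)=\#\{n\le x: f(n)\ge t\},\qquad D(t)=\lim_{x\to\infty}N(x,t)/x.$$
Schoenberg \cite{S} and Davenport \cite{D} showed that $D$ exists and is continuous. Erd\H{o}s \cite{E} found the size of $\log D(t)$ for large $t$, and Weingartner \cite{W} gave an asymptotic expansion for it. The classical bounds for $N(x,t)-xD(t)$ that are uniform in $t$ have size about $x/\log x$ (see \cite[Chapter 5]{El}). They exceed $xD(t)$ once $t$ passes $e^{\gamma}\log\log\log x$. Our first result gives the true range of the limit law.

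\begin{Thm}\label{one}
Fix $\kappa>0$ and put $t_\kappa=e^{\gamma}(\log\log x-\kappa/(\log\log x)^2)$.\\
{\rm 1)} If $\kappa>\pi^2/6$, then $N(x,t)\sim xD(t)$ uniformly for $1\le t\le t_\kappa$.\\
{\rm 2)} If $\kappa<\pi^2/6$, then
$$N(x,t_\kappa)=xD(t_\kappa)\exp\Big(-\Big(\big(\pi/\sqrt6-\sqrt\kappa\,\big)^2+o(1)\Big)\frac{\log x}{(\log\log x)^2}\Big).$$
\end{Thm}

For the finer results, let $m(t)$ be the least integer with $f(m(t))\ge t$, and put
$$Y=\log m(t),\qquad K=\frac{\pi^2Y}{6\log^2Y},\qquad B=\log x-Y.$$
The Euler product
$$H(w,s)=\prod_p(1-p^{-w})\sum_{k\ge0}f(p^k)^sp^{-kw}$$
is holomorphic for $\Re w>0$, and $\sum_nf(n)^sn^{-w}=\zeta(w)H(w,s)$ for $\Re w>1$. Write $h=\log H$, and denote partial derivatives by subscripts. For large $t$ define $s$ by $h_s(1,s)=\log t$, and put $\mu=-h_w(1,s)$. Let $\Phi$ be the standard normal distribution function.

\begin{Thm}\label{two}
As $t\to\infty$ we have, uniformly for $x\ge1$,
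$$N(x,t)=xD(t)\Big(\Phi\Big(\frac{\log x-\mu}{\sqrt{2K}}\Big)+o(1)\Big).$$
Moreover $\mu=Y+(1+o(1))K$ and
$$D(t)\sim H(1,s)t^{-s}/\sqrt{2\pi Y}=\exp(-Y+(1+o(1))K).$$
\end{Thm}

Rankin's method gives the upper bound
$$N(x,t)\le M(x,t):=\inf_{\alpha>1,\ s>0}x^{\alpha}t^{-s}\zeta(\alpha)H(\alpha,s).$$
Where the limit law fails, this bound is sharp up to an explicit factor.

\begin{Thm}\label{three}
Fix $\epsilon>0$. Suppose that $t\to\infty$, $(\log x-\mu)/\sqrt K\to-\infty$ and $B\ge Y^{3/5+\epsilon}$. Then
$$N(x,t)\sim\frac{\sqrt3}{2\pi^2}\,\frac{\log Y}{Y}\,M(x,t).$$
\end{Thm}

Theorems \ref{two} and \ref{three} together give an asymptotic formula whenever $B\ge Y^{3/5+\epsilon}$. For smaller $B$ we do not obtain one, but we can find the size of the logarithm in a longer range.

\begin{Thm}\label{four}
Fix $\epsilon>0$. As $t\to\infty$ we have, uniformly for $B\ge Y^{1/3+\epsilon}$,
$$\log N(x,t)\sim\begin{cases}B+K&\text{if }B\ge K,\\ 2\sqrt{BK}&\text{if }B\le K.\end{cases}$$
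\end{Thm}

Rosser and Schoenfeld \cite{RS} asked whether $n/\varphi(n)>e^{\gamma}\log\log n$ has infinitely many solutions, and Nicolas \cite{N1} proved that it does. Luca, Pomerance and Sol\'e have given an upper bound of the shape $x^{O(1/\log\log x)}$ for the number of solutions up to $x$. We count them asymptotically. On RH put
$$W(v)=\sum_\rho\frac{v^{\rho-1/2}}{\rho(1-\rho)},$$
where $\rho$ runs over the non-trivial zeros of $\zeta$. Then $W$ is real and $|W|\le\beta:=2+\gamma-\log4\pi=0.046\ldots$. Let $c_f=2$ for $n/\varphi(n)$, and $c_f=2-2\sqrt2$ for $\sigma(n)/n$.

\begin{Thm}\label{five}
Assume RH. Fix $c>\beta-c_f$, and put
$$t(v)=e^{\gamma}(\log v-c/\sqrt v\,),\qquad\Omega(v)=c+c_f+W(v).$$
Let $A(x)$ be the number of $3\le n\le x$ with $f(n)\ge t(\log n)$. Then, for any large fixed $v_0$,
$$A(x)\sim\frac1{2\sqrt2\,\pi}\int_{v_0}^{\log x}\frac{M(e^v,t(v))}{v^{3/4}\sqrt{\Omega(v)}}\,dv,$$
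and
$$\log M(e^v,t(v))\sim\pi\sqrt{\frac{2\Omega(v)}3}\ \frac{v^{3/4}}{\log v}.$$
\end{Thm}

For $n/\varphi(n)$ we may take $c=0$. The number of solutions of the Rosser--Schoenfeld inequality is then $\exp(C(x)(\log x)^{3/4}/\log\log x)$, with $3.58<C(x)<3.67$ for large $x$. For $\sigma(n)/n$ the theorem counts the near misses to Robin's inequality.

Several ideas below come from earlier work. The quantity $E(n)$ of Section 2 is the ``benefit'' of Nicolas and Erd\H{o}s \cite{EN1}. They also related the integers near a primorial to partitions \cite{EN2}. The saddle point method follows Hildebrand and Tenenbaum \cite{HT1,HT2}. The constant $\pi^2/6$ in the size of $\log D(t)$ is Weingartner's. The additional input is a local limit theorem for the pair $(\log n,\log f(n))$, which stays uniform when the saddle point crosses the pole of $\zeta$.

\section{Integers near a champion}
Write $g=\log f$ and $g_k(p)=g(p^k)-g(p^{k-1})$. For $n/\varphi(n)$ we have $g_1(p)=-\log(1-1/p)$ and $g_k(p)=0$ for $k\ge2$. For $\sigma(n)/n$ we have $g_k(p)=\log(1+1/(p+\cdots+p^k))$. In both cases
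\begin{equation}\label{gk}
0\le g_{k+1}(p)\le g_k(p)/p,\qquad g_1(p)\le2/p,\qquad g_2(p)\le p^{-2}.
\end{equation}
We use the same formula for $g_1$ at real arguments. For a large real $y$ put
$$\lambda=\lambda(y)=\frac{\log y}{g_1(y)}\sim y\log y,\qquad e_k(p)=\log p-\lambda g_k(p).$$
Let $a_p$ be the number of $k$ with $e_k(p)<0$, and let $n_y=\prod_pp^{a_p}$. This is a primorial or a colossally abundant number, and its prime factors are the primes below $y$. Define
$$G(n)=\lambda(g(n)-g(n_y)),\qquad E(n)=\log(n/n_y)-G(n).$$
If $p^k\|n$, let $G_p(k)$ and $E_p(k)$ be the contributions of $p$ to these quantities. Then $E_p(k)$ is the sum of $|e_j(p)|$ over $\min(k,a_p)<j\le\max(k,a_p)$, and
$$G_p(k)=(k-a_p)\log p-E_p(k).$$
In particular $E(n)\ge0$, so $f(n)\le f(n_y)$ for all $n\le n_y$.

\begin{Lem}\label{basic}
{\rm 1)} We have $E_p(k)\ge\frac12(|k-a_p|-1)\log p$. If $p>2\sqrt y$ and $j\ge2$, then $e_j(p)\ge\frac15\log y$.\\
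{\rm 2)} We have $\log n_y=\sum_{p<y}\log p+O(\sqrt y)$ and
$$f(n_y)=(1+O(y^{-1/2}))\prod_{p<y}(1-1/p)^{-1}.$$
Consecutive values of $\log n_y$ differ by $O(\log^2y)$.\\
{\rm 3)} We have $Y=(1+O(t^{-3}))\exp(e^{-\gamma}t)$.
\end{Lem}
{\it Proof}. 1) By (\ref{gk}), $\lambda g_j(p)\le\frac12\log p$ for $j\ge a_p+2$, and $\lambda g_j(p)\ge2\log p$ for $j\le a_p-1$. For $p>2\sqrt y$ we have $\lambda g_2(p)\le(\frac14+o(1))\log y$.

2) For $p>2\sqrt y$ we have $a_p\le1$ and $\sum_{k\ge2}g_k(p)\le2p^{-2}$. For $p\le2\sqrt y$ we have $p^{a_p}\le3\lambda$ and $\sum_{k>a_p}g_k(p)\le2(\log p)/\lambda$. This gives both estimates. For given $y$ and $k$, at most one prime has $e_k(p)=0$, and only $O(\log y)$ values of $k$ occur.

3) If $f(n_y)\ge t$ then $m(t)\le n_y$, and otherwise $m(t)>n_y$. Now use part 2 and the Prime Number Theorem with its classical error term. \qed\\

\noindent{\tt Remark}. Take the last $n_y$ below $m(t)$, and use $G(n)\le\log(n/n_y)$. For $0\le B\le Y$ this gives $\max_{n\le x}f(n)-t\ll(B+\log^2Y)/Y$, which justifies the range stated in the abstract.\\

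Let $0.99\le\alpha\le y^{1/3}$, and put
$$P=y^3,\qquad\nu=\frac y{\alpha\log^2y},\qquad S(\alpha)=\sum_{p|n\Rightarrow p\le P}e^{-\alpha E(n)}.$$
We give each integer in this sum the probability $e^{-\alpha E(n)}/S(\alpha)$. The exponents of the primes $p\le P$ are then independent. Let $V_E$ and $V_G$ be the variances of $E$ and $G$.

\begin{Lem}\label{moments}
As $y\to\infty$ we have, uniformly in $\alpha$,
$$\log S(\alpha)\sim\alpha\,\Ex E\sim\frac{\pi^2}6\nu,\qquad V_E\sim\frac{\pi^2\nu}{3\alpha^2},\qquad V_G\sim\nu\log^2y,$$
$$\Ex G=o(\nu\log y),\qquad{\rm Cov}(E,G)=o\big(\sqrt{V_EV_G}\,\big),$$
$$\sum_{p\le P}\Ex\big((\alpha E_p)^3+|G_p/\log y|^3\big)\ll\nu.$$
\end{Lem}
{\it Proof}. Consider the pairs $(p,k)$ with $p\le P$ and $k\ne a_p$. Call such a pair principal if $y/2\le p\le2y$ and $k\le1$. We claim that the other pairs satisfy
\begin{equation}\label{minor}
\sum(1+|k-a_p|)^3e^{-0.9\alpha E_p(k)}\ll\sqrt y+y^{1-0.18\alpha}+y^{1.22-0.44\alpha}=o(\nu).
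\end{equation}
By Lemma \ref{basic} each prime contributes $O(1)$, which settles $p\le2\sqrt y$. For $2\sqrt y<p\le2y$ every non-principal pair has $E_p(k)\ge\frac15\max(1,k-1)\log y$. This gives the second term. For $p>2y$ we have $e_1(p)\ge\log(p/y)+0.49\log y$, so these primes contribute
$$\ll y^{-0.44\alpha}\sum_{p\le P}(y/p)^{0.89}\ll y^{1.22-0.44\alpha}.$$

We have $(\alpha E_p)^3\ll e^{0.1\alpha E_p}$ and $|G_p|/\log y\ll(1+|k-a_p|)(1+\alpha E_p)$. By (\ref{minor}), deleting the non-principal pairs therefore changes $\log S$ by $o(\nu)$. The same holds for the sums over $p$ of the moments of $\alpha E_p$ and $G_p/\log y$ of order at most three.

For $|r|\le\log2$ put $q(r)=\lambda g_1(ye^r)$. Each of $q$, $-q'$ and $q''$ equals $(1+O(1/y))e^{-r}\log y$. For $p=ye^r$ put
$$d_p=\alpha e_1(p)=\alpha(r+\log y-q(r)).$$
Thus $d_p\asymp\alpha r\log y$, and $d_p\sim\alpha r\log y$ as $r\to0$. After the deletion, $p$ divides $n$ with probability $1/(1+e^{d_p})$. Its presence adds $d_p$ to $\alpha E$, and adds $q(r)=(1+O(|d_p|/\log y))\log y$ to $G$.

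By Huxley's theorem \cite{H}, the interval $(u,u+u']$ contains $(1+o(1))u'/\log u$ primes when $u^{0.6}\le u'\le u$. Hence a fixed interval $J$ contains $(|J|+o(1))\nu$ of the $d_p$, and every unit interval contains $O(\nu)$ of them. It follows that
$$\sum_pF(d_p)=\nu\int_{\mathbb R}F(u)\,du+o(\nu)$$
for piecewise continuous $F(u)\ll e^{-|u|/2}$. The lemma now follows from
$$\int_{\mathbb R}\log(1+e^{-|u|})\,du=\int_{\mathbb R}\frac{|u|\,du}{1+e^{|u|}}=\frac{\pi^2}6,\qquad\int_{\mathbb R}\frac{{\rm sgn}(u)\,du}{1+e^{|u|}}=0,$$
and from the moments of the density $e^u/(1+e^u)^2$, which has mean $0$ and variance $\pi^2/3$. \qed\\

For real $\tau,\tau'$ put $a=\tau\sqrt{V_E}$, $b=\tau'\sqrt{V_G}$ and
$$\chi(\tau,\tau')=\Ex\exp\big(-i\tau(E-\Ex E)+i\tau'(G-\Ex G)\big).$$

\begin{Lem}\label{char}
{\rm 1)} For bounded $a,b$ we have $\chi=e^{-(a^2+b^2)/2}+o(1)$.\\
{\rm 2)} Fix $0<\epsilon<1/5$ and let $|\tau|,|\tau'|\le2\alpha\log^2y$. Suppose that $\alpha\le y^{1/5-\epsilon}$ or that $|\tau'|\le(\log y)^{-2}$. Then, for large $y$,
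$$|\chi|\le e^{-(a^2+b^2)/4}+e^{-y^{\epsilon}}.$$
\end{Lem}
{\it Proof}. By Lemma \ref{moments}, $-\tau E+\tau'G$ is a sum of independent variables with variance $(1+o(1))(a^2+b^2)$. Their third absolute moments add up to $O((a^2+b^2)^{3/2}\nu^{-1/2})$. The usual Lyapunov estimates \cite[Chapter V, Lemma 1]{P} give part 1. They also give $|\chi|\le e^{-(a^2+b^2)/4}$ when $a^2+b^2=o(\nu)$. It is therefore enough to prove that $|\chi|>e^{-y^\epsilon}$ implies $a^2+b^2=o(\nu)$.

Put $L=\log y$ and $\Delta=1/(\alpha L^4)$. For a prime $p=ye^r$ with $0\le r\le\Delta$, the exponents $0$ and $1$ both have probability $\frac12+o(1)$. Their phases differ by
$$\psi(r)=-\tau(r+L)+(\tau+\tau')q(r).$$
So $p$ contributes to $|\chi|$ a factor at most $\exp(-c_0\|\psi(r)/2\pi\|^2)$, with $c_0>0$ absolute. We have $\psi'\ll\alpha L^3$, so $\psi$ varies by $o(1)$ on $[0,\Delta]$. Hence there is one integer $j$ such that $\|\psi/2\pi\|\gg|\psi-2\pi j|$ on the whole interval.

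Cut $[0,\Delta]$ into five equal parts. Each corresponds to $\gg y\Delta/L$ primes. If $|\chi|>e^{-y^\epsilon}$, then the first, third and fifth parts each contain a point at which
$$|\psi-2\pi j|\ll\varrho:=(y^{\epsilon-1}L/\Delta)^{1/2}.$$
By the mean value theorem, $\psi'\ll\varrho/\Delta$ at some point and $\psi''\ll\varrho/\Delta^2$ at some point. Here
$$\psi'=-\tau+(\tau+\tau')q',\qquad\psi''=(\tau+\tau')q''.$$
If $\alpha\le y^{1/5-\epsilon}$, we deduce that $|\tau|+|\tau'|\ll\varrho/\Delta^2\le y^{-2\epsilon}L^{11}$. If $|\tau'|\le L^{-2}$, the bound for $\psi'$ gives $|\tau|/\alpha\ll|\tau'|+\varrho L^3=o(1)$. In both cases
$$a^2+b^2\ll\nu(\tau^2/\alpha^2+\tau'^2L^2)=o(\nu).$$
\qed

\section{The saddle point}
Put $\Pi(w)=\prod_{p\le P}(1-p^{-w})$, and let $H_1(w,z)$ be the part of the Euler product $H(w,\lambda z)$ over the primes $p>P$. Then
\begin{equation}\label{factor}
H(w,\lambda z)=\Pi(w)H_1(w,z)f(n_y)^{\lambda z}n_y^{-w}\sum_{p|n\Rightarrow p\le P}e^{(z-w)G(n)-wE(n)}.
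\end{equation}

\begin{Lem}\label{tail}
Let $\Re w\ge0.9$ and $0\le\Re z\le\sqrt y$. Then $|H_1|\le\exp(O(|\lambda z|^{0.1}))$. If $|\lambda z|\le y^2$, then $H_1=1+O(y^{-1/2})$.
\end{Lem}
{\it Proof}. For $p>P$ the Euler factor is
$$1+\sum_{k\ge1}\big(f(p^k)^{\lambda z}-f(p^{k-1})^{\lambda z}\big)p^{-kw}=1+O\big(\min(1,|\lambda z|/p)\,p^{-0.9}\big).$$
Now sum the error terms over $p>P$. \qed\\

Let $1\le\alpha\le y^{1/3}$. We differentiate the logarithm of (\ref{factor}) at $w=z=\alpha$, using Cauchy's estimates for $\log H_1$. At the point $(\alpha,s)=(\alpha,\alpha\lambda)$ this gives
\begin{equation}\label{first}
\lambda h_s=\lambda g(n_y)+\Ex G+O(y^{-1/2}),\qquad-h_w=\Ex\log n+O(\log y),
\end{equation}
and
\begin{equation}\label{second}
\begin{gathered}
\lambda^2h_{ss}=V_G+O(y^{-1/2}),\qquad\lambda h_{ws}=-{\rm Cov}(G+E,G)+O(y^{-1/2}),\\
h_{ww}={\rm Var}(G+E)+O(\log^2y).
\end{gathered}
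\end{equation}

\begin{Lem}\label{saddle}
Let $t\to\infty$ and $1\le\alpha\le\frac12Y^{1/3}$. There is a unique $s>0$ with $h_s(\alpha,s)=\log t$. Define $y$ by $s=\alpha\lambda(y)$, and put
$$\mu(\alpha)=-h_w(\alpha,s),\qquad F(\alpha)=h(\alpha,s)-s\log t.$$
Then $F'=-\mu$ and, uniformly in $\alpha$,
$$y\sim Y,\qquad\mu(\alpha)=Y+(1+o(1))\frac K{\alpha^2},\qquad F(\alpha)=-\alpha Y+(1+o(1))\frac K\alpha.$$
If $\alpha\le Y^{0.3}$, then $-\mu'(\alpha)\sim V_E\sim2K/\alpha^3$.
\end{Lem}
{\it Proof}. Every Euler factor is strictly log-convex in $s$, so there is at most one solution. For $Y/2\le y\le2Y$, Lemma \ref{moments} and (\ref{first}) give
$$h_s(\alpha,\alpha\lambda(y))=g(n_y)+o(1/\log^2y).$$
For small fixed $\eta>0$ we have $n_{(1-\eta)Y}<m(t)<n_{(1+\eta)Y}$, and hence
$$f(n_{(1-\eta)Y})<t\le f(n_{(1+\eta)Y}).$$
Moving $y$ by a further $\eta Y$ changes $g(n_y)$ by $\gg\eta/\log Y$. So a solution exists, and $y\sim Y$. It is a smooth function of $\alpha$, since $h_{ss}>0$, and $F'=h_w=-\mu$.

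Put $G_0=\lambda(\log t-g(n_y))$. Then $G_0=\Ex G+O(1)=o(\nu\log y)$. We claim that
\begin{equation}\label{Y}
Y=\log n_y+G_0+o(\nu/\alpha).
\end{equation}
The lower bound holds because $G(m(t))\ge G_0$ and $E\ge0$. For the upper bound, multiply $n_y$ by consecutive primes from $y$ upwards, or divide it by consecutive primes below $y$, so as to reach an $n$ with $G_0\le G(n)\le G_0+2\log y$. This takes $o(\nu)$ primes, all with $d_p=o(1)$. Thus $E(n)=o(\nu/\alpha)$. Since $m(t)\le n$ and $\log y=o(\nu/\alpha)$, the claim follows.

By (\ref{first}) and (\ref{factor}),
$$\mu(\alpha)=\log n_y+G_0+\Ex E+O(\log y),$$
$$F(\alpha)=\log S(\alpha)-\alpha(\log n_y+G_0)+O(\log\log y).$$
Now use (\ref{Y}), Lemma \ref{moments} and $\pi^2\nu/6\sim K/\alpha$. Finally, (\ref{second}) gives
$$-\mu'=h_{ww}-h_{ws}^2/h_{ss}=V_E-{\rm Cov}(E,G)^2/V_G+O(\log^2y)\sim V_E.$$
\qed\\

The number $\mu$ of the introduction is $\mu(1)$.

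\begin{Lem}\label{rankin}
Suppose that $1<\alpha\le Y^{0.29}$, $\mu(\alpha)=\log x$ and $(\alpha-1)\sqrt{V_E}\to\infty$. Then $M(x,t)\sim x^\alpha t^{-s}\zeta(\alpha)H(\alpha,s)$.
\end{Lem}
{\it Proof}. The logarithm of the expression in the definition of $M$ is jointly convex in $(\alpha,s)$. Its infimum over $s$ is therefore a convex function $\Psi$ on $(1,\infty)$. Near $\alpha$ we have
$$\Psi(u)=\log\zeta(u)+F(u)+u\log x.$$
Thus $\Psi'(\alpha)=\zeta'(\alpha)/\zeta(\alpha)=o(\sqrt{V_E})$, while $\Psi''(u)\ge(1+o(1))V_E$ for $|u-\alpha|\le V_E^{-1/2}$. Hence $\inf\Psi=\Psi(\alpha)+o(1)$. \qed

\section{Proof of Theorem \ref{two} and Theorem \ref{three}}
Given $y$ and $\delta>0$, define for real $X$ and $\Gamma$
$$N^*(X,\Gamma)=\sum_n\Phi\Big(\frac{X-\log n}\delta\Big)\Phi\Big(\frac{\lambda g(n)-\Gamma}\delta\Big).$$
For $\alpha>1$ this equals
$$I(\alpha):=\frac1{(2\pi i)^2}\iint_{\Re w=\Re z=\alpha}\zeta(w)H(w,\lambda z)\,e^{wX-z\Gamma}\,\frac{e^{\delta^2(w^2+z^2)/2}}{wz}\,dw\,dz.$$
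Put $G_0=\Gamma-\lambda g(n_y)$ and $E_0=X-\log n_y-G_0$, and let
$$U=\frac{E_0-\Ex E}{\sqrt{V_E}},\qquad U'=\frac{G_0-\Ex G}{\sqrt{V_G}},\qquad\Lambda(\alpha)=H(\alpha,\alpha\lambda)e^{\alpha(X-\Gamma)}.$$
Write $w=\alpha+i\tau$ and $z=w+i\tau'$. By (\ref{factor}) we have $\Lambda(\alpha)=\Pi(\alpha)H_1(\alpha,\alpha)S(\alpha)e^{\alpha E_0}$ and
\begin{equation}\label{integrand}
H(w,\lambda z)e^{wX-z\Gamma}=\Lambda(\alpha)\,\frac{\Pi(w)H_1(w,z)}{\Pi(\alpha)H_1(\alpha,\alpha)}\,\chi(\tau,\tau')\,e^{iaU-ibU'}.
\end{equation}

\begin{Lem}\label{integral}
Suppose that $1-1/\log y\le\alpha\le y^{1/5-\epsilon}$, $|\alpha-1|\sqrt{V_E}\ge\frac12$, $\delta\sim1/(\alpha\log y)$ and $U'=o(1)$. Then, uniformly in $U$,
$$I(\alpha)=\frac{\Lambda(\alpha)}{(2\pi)^{3/2}\alpha^2\sqrt{V_EV_G}}\Big(\int_{\mathbb R}\zeta\Big(\alpha+\frac{ia}{\sqrt{V_E}}\Big)e^{iaU-a^2/2}\,da+o(|\zeta(\alpha)|)\Big).$$
\end{Lem}
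{\it Proof}. On the line of integration we have $\Pi'/\Pi\ll\log y$, $\Pi(w)/\Pi(\alpha)\ll\log^2y$ and $\zeta(w)\ll y+|w|$. We split the integral into three regions.

First suppose that $\max(|\tau|,|\tau'|)>2\alpha\log^2y$. Then $\Im w$ or $\Im z$ exceeds $\alpha\log^2y$ in absolute value. We use $|\chi|\le1$, Lemma \ref{tail} and the Gaussian factor. If $|\lambda z|>y^2$, then $|\lambda z|^{0.1}=o(\delta^2|z|^2)$, so the growth of $H_1$ is harmless. This region contributes $O(\Lambda(\alpha)y^{-10})$.

Next take the rest of the region $\max(|a|,|b|)>\log y$. There $|\chi|\le2e^{-(\log y)^2/4}$ by Lemma \ref{char}, and the contribution is again $O(\Lambda(\alpha)y^{-10})$.

Finally let $|a|,|b|\le\log y$. The quotient in (\ref{integrand}) is $1+o(1)$, the last factor in $I(\alpha)$ is $(1+o(1))/\alpha^2$, and $\zeta(w)\ll|\zeta(\alpha)|$. By Lemma \ref{char} and dominated convergence we may replace $\chi$ by $e^{-(a^2+b^2)/2}$. The integral over $b$ is then $\sqrt{2\pi}+o(1)$. \qed\\

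To remove the smoothing, put $X=\log x$, $\Gamma=\lambda\log t$ and $\eta=\delta\sqrt{\log y}$. For $u,u'\ge0$ we have $\Phi(-u-u')\le e^{-u^2/2}\Phi(-u')$. Comparing term by term gives
\begin{equation}\label{unsmooth}
\begin{gathered}
\Phi(\eta/\delta)^2N(x,t)\le N^*(X+\eta,\Gamma-\eta),\\
N^*(X-\eta,\Gamma+\eta)\le N(x,t)+y^{-1/2}N^*(X,\Gamma).
\end{gathered}
\end{equation}
Since $\alpha\eta=o(1)$, these shifts multiply $\Lambda$ by $1+o(1)$. They change $U$ and $U'$ by $o(1)$. It is therefore enough to evaluate $N^*$.\\

\noindent{\it Proof of Theorem} \ref{two}. Choose $y$ by Lemma \ref{saddle} with $\alpha=1$, keep it fixed, and take $\delta=1/\log y$. Let $V$ and $u$ be the values of $V_E$ and $U$ at $\alpha=1$. By (\ref{first}) we have $U'=o(1)$ and
$$u\sqrt V=\log x-\mu+O(\log y),\qquad V\sim2K,\qquad V_G\sim Y.$$

Under the limit law the exponents of the primes are independent, and $p^k\|n$ has probability $(1-1/p)p^{-k}$. Hence $H(1,s)$ is the mean of $f^s$ under this law. The mean of $\Phi((\lambda g-\Gamma)/\delta)$ is therefore
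$$D^*=\frac1{2\pi i}\int_{\Re z=1}H(1,\lambda z)e^{-z\Gamma+\delta^2z^2/2}\,\frac{dz}z.$$
The proof of Lemma \ref{integral}, with $\tau=0$, gives $e^XD^*\sim\Lambda(1)/\sqrt{2\pi V_G}$. The one-variable form of (\ref{unsmooth}) gives $D(t)\sim D^*$. With Lemma \ref{saddle} this proves the assertions about $D(t)$ and $\mu$.

Now let $\alpha=1\pm V^{-1/2}$. Lemma \ref{tail} allows us to move the lines of integration, and the pole of $\zeta$ gives
$$N^*=I(1+V^{-1/2})=I(1-V^{-1/2})+e^{X+\delta^2/2}D^*.$$
As functions of $\alpha$, the quantities $\log S$, $\Ex E$ and $\Ex G$ have derivatives $-\Ex E$, $-V_E$ and $-{\rm Cov}(E,G)$. By Lemma \ref{moments} we thus have, at $\alpha=1\pm V^{-1/2}$,
$$\Lambda(\alpha)=\Lambda(1)e^{\pm u+1/2+o(1)},\qquad U=(1+o(1))u\pm1+o(1),\qquad U'=o(1).$$
For $|a|\le\log y$ we have $\zeta(w)\sim\sqrt V/(\pm1+ia)$. Lemma \ref{integral} now yields
$$\frac{I(\alpha)}{xD(t)}=e^{\pm u+1/2+o(1)}\Big(\frac1{2\pi}\int_{\mathbb R}\frac{e^{iaU-a^2/2}}{\pm1+ia}\,da+o(1)\Big).$$
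Choose the upper sign if $u\le0$ and the lower sign if $u>0$. The right side is then $O(e^{-|u|})$. For bounded $u$ it equals
$$\frac1{2\pi i}\int_{\Re\omega=\pm1}e^{u\omega+\omega^2/2}\,\frac{d\omega}\omega+o(1).$$
The main term is $\Phi(u)$ for the upper sign and $\Phi(u)-1$ for the lower one. In all cases $N^*=xD(t)(\Phi(u)+o(1))$, and (\ref{unsmooth}) completes the proof. \qed\\

\noindent{\it Proof of Theorem} \ref{three}. We have $\mu(1)>\log x$, and Lemma \ref{saddle} gives $\mu(Y^{1/5-\epsilon/3})<\log x$. So $\mu(\alpha)=\log x$ for some $\alpha$ with $1<\alpha<Y^{1/5-\epsilon/3}$. The same lemma gives $\mu(1)-\log x\ll(\alpha-1)K$, whence $(\alpha-1)\sqrt K\to\infty$. It follows that $(\alpha-1)\sqrt{V_E}\to\infty$: for $\alpha\le2$ we have $V_E\asymp K$, and for $\alpha>2$ it suffices that $V_E\to\infty$.

Take the $y$ belonging to this $\alpha$, and $\delta=1/(\alpha\log y)$. By (\ref{first}), both $U$ and $U'$ are $o(1)$. For bounded $a$ we have $\zeta(w)\sim\zeta(\alpha)$, and always $|\zeta(w)|\le\zeta(\alpha)$. Lemma \ref{integral} and (\ref{unsmooth}) give
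$$N(x,t)\sim\frac{\zeta(\alpha)\Lambda(\alpha)}{2\pi\alpha^2\sqrt{V_EV_G}}.$$
The numerator is asymptotic to $M(x,t)$ by Lemma \ref{rankin}. By Lemma \ref{moments},
\begin{equation}\label{det}
2\pi\alpha^2\sqrt{V_EV_G}\sim\frac{2\pi^2}{\sqrt3}\,\frac Y{\log Y}.
\end{equation}
\qed

\section{Proof of Theorem \ref{four} and Theorem \ref{one}}
{\it Proof of Theorem} \ref{four}. Take $\alpha=\max(\sqrt{K/B},\,1+1/\log x)$. By Lemma \ref{saddle},
$$\log M(x,t)\le\alpha B+(1+o(1))K/\alpha+O(\log\log x).$$
This gives the upper bound in both cases.

For the lower bound, fix a small $\eta>0$ and first let $B\le K$. Take $\alpha=(1+\eta)\sqrt{K/B}$, so that $\alpha\le Y^{1/3-\epsilon/2}$. Choose $y$ by Lemma \ref{saddle}, and put $G_0=\lambda(\log t-g(n_y))=\Ex G+O(1)$. By part 1 of Lemma \ref{char}, the event
$$G_0\le G(n)\le G_0+\sqrt{V_G},\qquad|E(n)-\Ex E|\le\sqrt{V_E}$$
has probability $\gg1$. Every integer in it has $f(n)\ge t$ and
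$$\log n\le\mu(\alpha)+O(\sqrt{Y/\alpha}\,)=Y+(1+o(1))K/\alpha^2\le\log x.$$
Each of these integers has probability at most
$$\exp(-\alpha\,\Ex E+\alpha\sqrt{V_E}\,)/S(\alpha)=\exp(-(2+o(1))K/\alpha).$$
Therefore $\log N(x,t)\ge(2+o(1))\sqrt{BK}/(1+\eta)$.

For $K<B\le(1+\eta)K$ we use the case $B=K$ and monotonicity in $x$. For $B>(1+\eta)K$, Theorem \ref{two} gives $\log N(x,t)=B+(1+o(1))K$. Now let $\eta\to0$. \qed\\

\noindent{\it Proof of Theorem} \ref{one}. For $t=t_\kappa$, part 3 of Lemma \ref{basic} gives
$$B\sim\frac{\kappa\log x}{(\log\log x)^2},\qquad K\sim\frac{\pi^2\log x}{6(\log\log x)^2}.$$
Suppose that $\kappa>\pi^2/6$. The formula $\mu=Y+(1+o(1))K$ shows that
$$\log x-\mu\gg\log x/(\log\log x)^2$$
for all large $t\le t_\kappa$, while $K\ll\log x$. So Theorem \ref{two} applies uniformly to these $t$. For bounded $t$ we use the continuity and positivity of $D$.

Suppose that $\kappa<\pi^2/6$. Then $\log(xD(t))=B+(1+o(1))K$ and $\log N(x,t)\sim2\sqrt{BK}$. The difference is $(\sqrt K-\sqrt B\,)^2+o(K)$. \qed

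\subsection{What the limit law predicts for Robin's inequality}
At $t=e^{\gamma}\log\log x$ we have $B=o(K)$, and so
$$xD(t)=\exp\Big(\Big(\frac{\pi^2}6+o(1)\Big)\frac{\log x}{(\log\log x)^2}\Big).$$
Taken at face value, Davenport's law thus predicts very many counterexamples to Robin's inequality, and hence the failure of RH. Extreme values of $L(1,\chi)$ are commonly guessed by extrapolating a limit law in this way; compare \cite{GS}. Theorem \ref{one} shows that for $\sigma(n)/n$ the extrapolation overshoots the maximum by $(\pi^2e^{\gamma}/6+o(1))(\log\log x)^{-2}$. The law stops being accurate at the same distance below the maximum.

\section{Proof of Theorem \ref{five}}
We need the following result. For $\sigma(n)/n$ it is due to Ramanujan \cite{Ra} (see also \cite{N3}), and for $n/\varphi(n)$ to Nicolas \cite{N2}.

\begin{Lem}\label{ram}
Assume RH and put $v=\log n_y$. As $y\to\infty$,
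$$f(n_y)=e^{\gamma}\Big(\log v+\frac{c_f+W(v)+o(1)}{\sqrt v}\Big).$$
\end{Lem}

Let $v$ be large and take $t=t(v)$. The function $W$ is uniformly continuous in $\log v$. Comparing $t$ with the values $f(n_y)$ as in Lemma \ref{basic}, we find that
$$Y=v-(\Omega(v)+o(1))\sqrt v.$$
By Lemma \ref{saddle} there is an $\alpha$ with $\mu(\alpha)=v$, and
\begin{equation}\label{alpha}
\alpha\sim\frac{\pi v^{1/4}}{\sqrt{6\Omega(v)}\,\log v}.
\end{equation}
Lemmas \ref{saddle} and \ref{rankin} now give the asserted size of $\log M(e^v,t(v))$. Let $y$ and $\lambda$ belong to this $\alpha$.

\begin{Lem}\label{slope}
For $|r|\le v/2$ we have
$$\lambda\log\big(t(v+r)/t(v)\big)=r+O(v^{-0.49}|r|+r^2/v).$$
\end{Lem}
{\it Proof}. For the present $\alpha$ the sum in (\ref{minor}) is $O(\sqrt y)$. By (\ref{first}),
$$v=\log n_y+\sum_{y/2\le p\le2y}\frac{{\rm sgn}(d_p)\log p}{1+e^{|d_p|}}+O(\sqrt y\log y),$$
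where ${\rm sgn}(0)=1$. On RH we have $\sum_{p\le u}\log p=u+O(u^{0.51})$. Hence $\log n_y=y+O(y^{0.51})$, and the sum equals the corresponding integral with an error $O(y^{0.51})$. In the variable $d$, that integral is taken against a density of the form $C(1+O(|d|/(\alpha\log y)))$, with $C\asymp y/(\alpha\log y)$. The leading term is odd, so the integral is $O(y/(\alpha\log y)^2)=O(\sqrt y)$.

It follows that $y=v+O(v^{0.51})$, and so $\lambda t'(v)/t(v)=1+O(v^{-0.49})$. Also $\lambda(\log t)''\ll1/v$ on $[v/2,3v/2]$. Taylor's formula finishes the proof. \qed\\

Let $\phi_\ell$ be the normal density with mean $0$ and standard deviation $\ell$. Let $A_\ell(v)$ be the sum of $\phi_\ell(\log n-v)$ over all $n\ge3$ with $f(n)\ge t(\log n)$. Write
$$R(v)=\frac{M(e^v,t(v))}{2\sqrt2\,\pi\,v^{3/4}\sqrt{\Omega(v)}}.$$

\begin{Lem}\label{local}
If $\ell\asymp v^{0.1}$, then $A_\ell(v)\sim R(v)$. If $|v'-v|\le v^{0.2}$, then $R(v')\sim R(v)$.
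\end{Lem}
{\it Proof}. Take $X=v$, $\Gamma=\lambda\log t(v)$ and $\delta=1/(\alpha\log y)$. Write $r=\log n-v$, so that $E_0-E(n)=\lambda g(n)-\Gamma-r$. With $w=\alpha+i\tau$ and $z=w+i\tau'$, Fourier inversion gives
\begin{multline*}
\sum_n\phi_\ell(r)\,\Phi\Big(\frac{E_0-E(n)}\delta\Big)\\
=\frac1{4\pi^2}\iint\zeta(w)H(w,\lambda z)e^{wX-z\Gamma}\,\frac{e^{\delta^2z^2/2-\ell^2\tau'^2/2}}z\,d\tau\,d\tau'.
\end{multline*}
We evaluate this as in Lemma \ref{integral}. Since $\alpha>1$, the product of the first three factors has modulus at most $\zeta(\alpha)\Lambda(\alpha)$. The Gaussian factors therefore restrict us to $|\tau'|\le(\log y)^{-2}$ and $|\tau|\le2\alpha\log^2y$. There the second alternative in part 2 of Lemma \ref{char} applies. For $|a|,|b|\le\log y$ the last factor is $(1+o(1))/\alpha$, because $\ell\log y=o(\sqrt{V_G})$. Also $U,U'=o(1)$. By Lemma \ref{rankin}, (\ref{det}) and (\ref{alpha}), the sum is asymptotic to
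$$\frac{\zeta(\alpha)\Lambda(\alpha)}{2\pi\alpha\sqrt{V_EV_G}}\sim R(v).$$
Removing the smoothing as in (\ref{unsmooth}), we obtain
\begin{equation}\label{line}
\sum_{E(n)\le E_0+\eta}\phi_\ell(r)\sim R(v)\qquad\text{uniformly for }|\eta|\le\delta.
\end{equation}

By Lemma \ref{slope}, for $|r|\le v/2$ the condition $f(n)\ge t(\log n)$ takes the form
$$E(n)\le E_0+O(v^{-0.49}|r|+r^2/v).$$
For $|r|\le\ell\log v$ the error term is $o(\delta)$. It remains to show that larger $|r|$ contribute $o(R(v))$ to both $A_\ell(v)$ and (\ref{line}). If $\ell\log v<|r|\le v/2$, each term of either sum satisfies
$$\phi_\ell(r)\ll e^{\alpha(E_0-E(n))}e^{-r^2/(3\ell^2)}.$$
These terms add up to $O(\zeta(\alpha)\Lambda(\alpha)e^{-(\log v)^2/3})$. The terms with $|r|>v/2$ add up to $o(1)$, even if every integer is included. This proves the first assertion.

For the second, use the same $(\alpha,s)$ in the definition of $M(e^{v'},t(v'))$. Lemmas \ref{rankin} and \ref{slope} give
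$$M(e^{v'},t(v'))\le(1+o(1))M(e^v,t(v)).$$
Now interchange $v$ and $v'$. \qed\\

\noindent{\it Proof of Theorem} \ref{five}. Put $L=\log x$, $\ell=L^{0.1}$ and $J=\int_{v_0}^LR(v)\,dv$. We have $\log R(v)\asymp v^{3/4}/\log v$. For large integers $v$, the $n$ in $(e^{v-1},e^v]$ counted by $A$ number at most $N(e^v,t(v-1))$. By Theorem \ref{four} this is $\exp(O(v^{3/4}/\log v))$. We can therefore fix $\theta>0$ such that both $A(e^{2\theta L})$ and $\int_{v_0}^{2\theta L}R(v)\,dv$ are $o(J)$. By Lemma \ref{local},
$$\int_{\theta L}^{L\pm\ell\log L}A_\ell(v)\,dv\sim J$$
for either sign, and the same holds with $A_{\sqrt2\ell}$ as integrand.

With the upper sign, every $n\in(e^{2\theta L},x]$ counted by $A(x)$ receives weight $1-o(1)$. Hence $A(x)\le(1+o(1))J$.

With the lower sign, every $n\le x$ receives weight at most $1$. For $n>x$ we have $\log n-v\ge\ell\log L$, and so
$$\phi_\ell(\log n-v)\le\sqrt2\,e^{-(\log L)^2/4}\phi_{\sqrt2\ell}(\log n-v).$$
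These $n$ contribute $o(J)$. Hence $A(x)\ge(1-o(1))J$. \qed

\end{document}
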